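\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\p}{\partial}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
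\newcommand{\cinf}{C^{\infty}}
\newcommand{\coinf}{C_{0}^{\infty}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Construction of Hadamard states by frequency splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the G\'erard--Wrochna description of Hadamard states for Klein-Gordon equations on $\rr^{1+d}$, including the classification of the pure ones with pseudo-differential Cauchy data. No parametrix for the Cauchy problem is constructed. Instead we write down one Hadamard state explicitly, by averaging the conserved charge in time and separating positive from negative frequencies. The description of all the others then follows from elliptic regularity.

The same formula yields pure Hadamard states on every globally hyperbolic space-time, with no deformation or gluing argument.
\end{abstract}
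\maketitle

\section{Introduction}

\subsection{Hadamard states}
A quasi-free state of the Klein-Gordon field is a decomposition of the conserved charge as a difference $q=\lambda_{+}-\lambda_{-}$ of two non-negative forms. In the formulation of Radzikowski \cite{R}, the state is Hadamard if the singularities of $\lambda_{+}$ have positive frequency and those of $\lambda_{-}$ negative frequency. The difficulty in constructing such states is that the first requirement is exact, while the tools suited to the second work modulo smooth errors.

G\'erard and Wrochna \cite{GW} solved this problem for a class of operators $\p_{t}^{2}+a(t,\rx,D_{\rx})$ on $\rr^{1+d}$. They found an invertible matrix $T$ of pseudo-differential operators with the following properties, where $\tilde\lambda=(T^{-1})^{*}\lambda_{+}T^{-1}$. The Hadamard condition holds iff $\tilde\lambda-\mathrm{diag}(1,0)$ has a smooth kernel \cite[Thm.~7.1]{GW}. The pure Hadamard states with pseudo-differential Cauchy data are given by
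\begin{equation}\label{e.form}
\tilde\lambda=\mat{1+\alpha\alpha^{*}}{\alpha(1+\alpha^{*}\alpha)^{1/2}}{(1+\alpha^{*}\alpha)^{1/2}\alpha^{*}}{\alpha^{*}\alpha},
\end{equation}
with $\alpha$ of order $-\infty$ \cite[Thm.~7.10]{GW}. By a gluing argument they also obtained Hadamard states, in general not pure, on arbitrary globally hyperbolic space-times.

We prove these results by a shorter route; see Thms.~\ref{t.msc}, \ref{t.pure} and \ref{t.gen}. One statement needs a correction. The claim that \emph{every} pure pseudo-differential Hadamard state has the form \eqref{e.form} with $\alpha\in\Psi^{-\infty}$ holds for poly-homogeneous symbols, but fails for general symbols of type $(1,0)$ on $\rr^{d}$. We determine exactly when it holds, and give a counterexample in Subsect.~\ref{ss.counter}.

\subsection{Methods}
The proof of \cite{GW} was streamlined in \cite{GOW} and \cite{G}, which contain the simplest version known to us. It starts from a square root of $a(t)$ and solves a Riccati equation. It then builds the propagators generated by the solutions, shows that they approximate the true Cauchy evolution, and locates their wave front sets. The state appears at the end. We reverse this order, in three steps.

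\begin{enumerate}
\item Let $\chi\in\coinf(\rr)$ be real with $\int\chi^{2}dt=1$. Conservation of the charge of a solution $\phi$ gives $q(\phi,\phi)=2(\chi\phi|D_{t}\chi\phi)$, the scalar product being taken over space-time. Replacing $D_{t}$ by its positive and negative parts, we set
\[
\lambda^{\chi}_{\pm}(\phi,\phi)=2\big(\chi\phi\,|\,(D_{t})_{\pm}\chi\phi\big).
\]
Positivity and $\lambda^{\chi}_{+}-\lambda^{\chi}_{-}=q$ are exact, and the frequencies have the right sign by construction. This step uses no pseudo-differential calculus and works on any globally hyperbolic space-time.

\item On $\rr^{1+d}$, a recursion on symbols factorizes the equation as $(D_{t}+b)(D_{t}-b)$. The left factor is \emph{elliptic} at positive frequencies, so the right factor maps positive frequency solutions to smooth functions. Applied to the state of step (1), this identifies its Cauchy data modulo smooth kernels, and hence those of every Hadamard state.

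\item Purity is then a quadratic equation for a $2\times2$ matrix.
\end{enumerate}

Thus the time-dependent square root, the pseudo-differential propagators, Egorov's theorem, the parametrix for the Cauchy problem, the composition of wave front sets and the gluing construction all disappear. Beyond well-posedness, the only hyperbolic input is the classical bound \eqref{e.DH} on the wave front set of the commutator function, which \cite{GW} uses too. No result proved in \cite{GW} is assumed.

We have not found the formula of step (1) in the literature. The following earlier ideas are used here or are close to it:
\begin{enumerate}
\item[(i)] the factorization in step (2) was introduced in this subject by Junker \cite{J}; the operator $T$ and the form \eqref{e.form} are those of \cite{GW};
\item[(ii)] on a null hypersurface, the charge is split by a Fourier transform along the generators in \cite{KW,DMP,GW2};
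\item[(iii)] a time cutoff followed by a Fourier integral over a half-line underlies Fewster's quantum energy inequality \cite{F}; time averages are used to select Hadamard states on special space-times in \cite{O,BF};
\item[(iv)] the use of the commutator and of the Cauchy-Schwarz inequality to bound wave front sets comes from \cite{SV,SVW}; the purification in Lemma \ref{l.purif} is classical, see \cite{V}.
\end{enumerate}
Other general existence proofs use a deformation of the metric \cite{FNW,CS}, or Feynman parametrices built from Fourier integral operators and then corrected to restore positivity \cite{IS,FS}.

\subsection{Plan of the paper}
Sects.~\ref{s.qf}--\ref{s.pdo} fix notation and state the standard results that we use. Step (1) is carried out in Sect.~\ref{s.gen} and step (2) in Sect.~\ref{s.model}. Sect.~\ref{s.main} contains the characterization of Hadamard states and the classification of the pure ones.

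\section{Bosonic quasi-free states}\label{s.qf}
Let $q$ be a non-degenerate hermitian form on a complex vector space $\cY$; forms are anti-linear in the first argument. By a \emph{state} we mean a gauge-invariant quasi-free state, that is, a pair of hermitian forms with
\[
\lambda_{\pm}\geq0,\qquad\lambda_{+}-\lambda_{-}=q.
\]
It is determined by its \emph{two-point function} $\lambda=\lambda_{+}$.

The form $\eta=\lambda_{+}+\lambda_{-}$ satisfies $\pm q\leq\eta$, so it is a scalar product. On the completion $\cK$ of $(\cY,\eta)$ we have $q=\eta(\cdot,B\,\cdot)$ with $B=B^{*}$ and $\|B\|\leq1$. By a standard criterion \cite{KW,G}, the state is \emph{pure} iff
\begin{equation}\label{e.pure}
\eta(f,f)=\sup_{0\neq g\in\cY}\frac{|q(g,f)|^{2}}{\eta(g,g)},\quad f\in\cY.
\end{equation}
The right-hand side equals $\eta(Bf,Bf)$, so \eqref{e.pure} means that $B^{2}=1$.

\begin{lemma}\label{l.purif}
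For any state $\lambda_{\pm}$ there is a pure state $\lambda^{0}_{\pm}$ with $\lambda^{0}_{\pm}\leq\lambda_{\pm}$.
\end{lemma}
\begin{proof}
We have $\lambda_{\pm}=\frac12\eta(\cdot,(1\pm B)\,\cdot)$. The forms $\lambda^{0}_{\pm}=\frac12\eta(\cdot,(|B|\pm B)\,\cdot)$ define a state, and $\lambda^{0}_{\pm}\leq\lambda_{\pm}$ since $|B|\leq1$. With $A=|B|^{1/2}$ we have
\[
(\lambda^{0}_{+}+\lambda^{0}_{-})(g,f)=\eta(Ag,Af),\qquad q(g,f)=\eta(Ag,\mathrm{sgn}(B)Af).
\]
The space $A\cY$ is dense in $(\ker B)^{\perp}$, where $\mathrm{sgn}(B)$ is unitary. This gives \eqref{e.pure} for $\lambda^{0}_{\pm}$.
\end{proof}

\section{Hadamard states}\label{s.had}

\subsection{Klein-Gordon equations}\label{ss.kg}
By \cite{BS}, a globally hyperbolic space-time can be written as $M=\rr_{t}\times\Sigma$ with metric $-\nu^{2}dt^{2}+h_{t}$, each $\{t\}\times\Sigma$ being a Cauchy surface. Let $d=\dim\Sigma$ and
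\[
P_{0}=-(\nabla^{\mu}+\ii A^{\mu})(\nabla_{\mu}+\ii A_{\mu})+V,
\]
with $A_{\mu}$ and $V$ smooth and real. Fix a smooth positive density $d\rx$ on $\Sigma$, write $d\mathrm{vol}_{h_{t}}=|h|^{1/2}d\rx$, and set
\[
m=\nu^{-1/2}|h|^{1/4},\qquad F=\int_{0}^{t}A_{0}\,ds,\qquad\beta=m\e^{\ii F}.
\]
The identities $\p_{t}+\ii A_{0}=\e^{-\ii F}\p_{t}\e^{\ii F}$ and $\p_{t}m^{2}\p_{t}=m\p_{t}^{2}m-m\ddot m$ give
\[
P_{0}=\nu^{-1}|h|^{-1/2}\,\overline{\beta}\,P\beta,\qquad P=\p_{t}^{2}+a(t).
\]
Here $a(t)$ is a second order differential operator on $\Sigma$, formally selfadjoint for $d\rx$, with principal symbol $a_{2}=\nu^{2}h^{ij}k_{i}k_{j}$. The map $\phi\mapsto\beta\phi$ preserves the charge and does not change wave front sets. We therefore work with $P$, and with the $L^{2}$ scalar products $(\cdot|\cdot)$ for $d\rx$ and $dt\,d\rx$.

Let $D_{t}=\ii^{-1}\p_{t}$ and $\rho\phi=(\phi,D_{t}\phi)|_{t=0}$. We omit the factor $\otimes\cc^{2}$ in spaces of Cauchy data. The following facts are standard \cite{BGP,G}.

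Each $f\in\cD'(\Sigma)$ is the Cauchy datum of a unique solution $Uf\in\cinf(\rr,\cD'(\Sigma))$. All distributional solutions arise in this way, and $Uf$ is smooth iff $f$ is smooth. Let $E=-E^{*}$ be the retarded minus the advanced inverse of $P$. It is continuous from $\cD(M)$ to $\cinf(M)$ and from $\cE'(M)$ to $\cD'(M)$. The solution $Eu$ is supported in the causal shadow of $\supp u$, so it is \emph{space-compact}: its support meets each slab $|t|\leq t_{0}$ in a compact set. The operator $\rho E$ maps $\cD(M)$ onto $\cD(\Sigma)$ and $\cE'(M)$ onto $\cE'(\Sigma)$.

The charge on $\cY=\cD(\Sigma)$ is $q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Its conservation and Green's formula read
\begin{gather}
q(f,f)=2\,\mathrm{Re}\,\big(\phi(t)|D_{t}\phi(t)\big)\quad\text{for }\phi=Uf\text{ and all }t\in\rr,\label{e.cons}\\
(\rho E)^{*}q=\ii U.\label{e.green}
\end{gather}

\subsection{The wave front set}
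Points of $T^{*}M$ are written $X=(x,\xi)=(t,\rx,\tau,k)$, and $o$ is the zero section. For a kernel $K$, $\WF(K)'$ is its wave front set with the sign of the second covector reversed. We use three facts from \cite[Prop.~8.1.3, Thms.~8.2.13, 5.2.6]{H1}.
\begin{enumerate}
\item[(W1)] If $G\in\cE'(\rr^{n})$, then $\hat G$ decays rapidly on every closed cone that contains no covector of $\WF(G)$.
\item[(W2)] If $\WF(K)'\subset\Gamma\times\Gamma$ with $\Gamma\subset T^{*}M\setminus o$ closed and conic, then $\WF(Ku)\subset\Gamma$ for all $u\in\cE'(M)$.
\item[(W3)] A continuous operator $\cE'\to\cD'$ has a smooth kernel iff its range lies in $\cinf$. (Its continuity into $\cinf$ follows from the closed graph theorem.)
\end{enumerate}

\subsection{Microlocal spectrum condition}
The characteristic set of $P$ is the union of
\[
\cN_{\pm}=\{\tau=\pm a_{2}(t,\rx,k)^{1/2},\ k\neq0\}.
\]
Let $\mathcal{C}_{\pm}$ be the set of pairs of points of $\cN_{\pm}$ that lie on a common bicharacteristic. Propagation of singularities \cite[Thm.~6.5.3]{DH} gives
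\begin{equation}\label{e.DH}
\WF(E)'\subset\mathcal{C}_{+}\cup\mathcal{C}_{-}.
\end{equation}
To a state we associate the forms $\Lambda_{\pm}=(\rho E)^{*}\lambda_{\pm}\,\rho E$ on $\cD(M)$. By \eqref{e.green}, $\Lambda_{+}-\Lambda_{-}=\ii E$.

\begin{definition}
A pair of kernels $\Lambda_{\pm}$ satisfies the \emph{microlocal spectrum condition} if
\begin{equation}\tag{$\mu$sc}\label{e.msc}
\WF(\Lambda_{\pm})'\subset\mathcal{C}_{\pm}.
\end{equation}
A state is \emph{Hadamard} if its forms $\Lambda_{\pm}$ are continuous and satisfy \eqref{e.msc}.
\end{definition}

\section{Background on pseudo-differential calculus}\label{s.pdo}
This section concerns operators on $\rr^{d}$ and is not needed in Sect.~\ref{s.gen}. Set $\cH=\bigcap_{s}H^{s}(\rr^{d})$ and $\cH'=\bigcup_{s}H^{s}(\rr^{d})$. Let $\Psi^{m}$ be the class of operators whose symbols satisfy $\p_{\rx}^{\gamma}\p_{k}^{\delta}e=O(\langle k\rangle^{m-|\delta|})$ uniformly in $\rx$, and $\Psi^{m}_{\ph}$ its poly-homogeneous subclass. Put $\Psi^{\infty}=\bigcup_{m}\Psi^{m}$ and $\Psi^{-\infty}=\bigcap_{m}\Psi^{m}$. The standard and Weyl quantizations give the same classes, and we use the former. A matrix belongs to a class if its entries do.

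We use freely the symbolic calculus, also with a smooth parameter $t$, as well as Sobolev continuity, elliptic regularity and G\aa rding's inequality \cite[Sect.~18.1]{H3}. Cutting off the kernel of an operator in $\Psi^{\infty}$ near the diagonal makes it properly supported and changes it by an element of $\Psi^{-\infty}$.

The inverses and square roots that occur in the \emph{statements} of Sect.~\ref{s.main} are pseudo-differential by the theorems of Beals and Seeley \cite{B,S,ALNV}, in the following form.
\begin{enumerate}
\item[(P1)] If $A\in\Psi^{m}_{\ph}$ is elliptic and invertible from $H^{m/2}$ to $H^{-m/2}$, then $A^{-1}\in\Psi^{-m}_{\ph}$.
\item[(P2)] If $A\in\Psi^{1}_{\ph}$ is elliptic and symmetric with $A\geq\delta>0$, then $A^{s}\in\Psi^{s}_{\ph}$ for $s\in\rr$.
\item[(P3)] If $0\leq A\in\Psi^{0}$, then $(1+A)^{\pm1/2}\in\Psi^{0}$.
\end{enumerate}

\begin{lemma}\label{l.pdo}
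\begin{enumerate}
\item Operators in $\Psi^{\infty}$ preserve $\cE'+\cH$ and $\cH'\cap\cinf$.
\item The set $\Psi^{0}_{\sm}$ of operators in $\Psi^{0}$ with smooth kernel is a two-sided $*$-ideal of $\Psi^{0}$.
\item A finite sum of poly-homogeneous operators which has a smooth kernel belongs to $\Psi^{-\infty}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Properly supported operators preserve $\cE'$, $\cinf$, $\cH$ and $\cH'$, and $\Psi^{-\infty}$ maps $\cH'$ into $\cH$. This gives (1). By (W3), $A\in\Psi^{0}$ has a smooth kernel iff it maps $\cE'+\cH$ into $\cH'\cap\cinf$, so (1) implies (2). In (3) we may take the operator $A$ properly supported. Its symbol $\e^{-\ii\rx\cdot k}A\e^{\ii\rx\cdot k}$ then decays rapidly in $k$ for each $\rx$, so all terms of its expansion vanish. The expansion is uniform in $\rx$, hence $A\in\Psi^{-\infty}$.
\end{proof}

\section{Hadamard states on general space-times}\label{s.gen}
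Here $M$ is any globally hyperbolic space-time. Fix a real $\chi\in\coinf(\rr)$ with $\int\chi^{2}dt=1$. Let $(D_{t})_{\pm}$ be the Fourier multiplier $\max(\pm\tau,0)$ in the time variable. For $f,g\in\cY$ the functions $\chi Uf$ and $\chi Ug$ lie in $\cD(M)$, and we define
\begin{equation}\label{e.state}
\lambda^{\chi}_{\pm}(f,g)=2\big(\chi Uf\,|\,(D_{t})_{\pm}\chi Ug\big).
\end{equation}
The corresponding space-time forms are
\begin{equation}\label{e.Lambda}
\Lambda^{\chi}_{\pm}=-2E\,\chi(D_{t})_{\pm}\chi\,E.
\end{equation}

\begin{theorem}\label{t.gen}
The pair $\lambda^{\chi}_{\pm}$ is a state, and every state with $\lambda_{\pm}\leq\lambda^{\chi}_{\pm}$ is Hadamard. In particular $\lambda^{\chi}_{\pm}$ is Hadamard, and the state obtained from it by Lemma \ref{l.purif} is a pure Hadamard state.
\end{theorem}
\begin{proof}
\emph{Step 1.} Clearly $\lambda^{\chi}_{\pm}\geq0$. Let $\phi=Uf$. The number $(\chi\phi|D_{t}\chi\phi)$ is real, and the term in which $D_{t}$ falls on $\chi$ is purely imaginary. Hence by \eqref{e.cons}
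\[
(\lambda^{\chi}_{+}-\lambda^{\chi}_{-})(f,f)=2(\chi\phi|D_{t}\chi\phi)=\int\chi(t)^{2}\,2\,\mathrm{Re}\,\big(\phi(t)|D_{t}\phi(t)\big)\,dt=q(f,f).
\]

\emph{Step 2.} Let $(x_{0},\xi_{0})\notin\cN_{+}\cup o$. In a chart, choose a test function $\theta$ with $\theta(x_{0})=1$ and a closed conic neighborhood $\Gamma$ of $\xi_{0}$ such that $\supp\theta\times\Gamma$ does not meet $\cN_{+}$. Put $u_{\xi}=\theta\e^{\ii x\cdot\xi}$. We claim that
\begin{equation}\label{e.decay}
(u_{\xi}|\Lambda^{\chi}_{+}u_{\xi})=O(\langle\xi\rangle^{-\infty}),\quad\xi\in\Gamma.
\end{equation}
The functions $\chi Eu_{\xi}$ are supported in a fixed compact set. Choose finitely many real $\psi_{j}\in\cD(\Sigma)$, each supported in a chart, with $\sum\psi_{j}^{2}=1$ on the projection of this set to $\Sigma$. Let $G_{j}$ be the compactly supported kernel of $\psi_{j}\chi E\theta$ in these charts, smooth density factors included. Since $\psi_{j}$ commutes with $D_{t}$, Plancherel's formula gives
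\[
(u_{\xi}|\Lambda^{\chi}_{+}u_{\xi})=\frac{2}{(2\pi)^{1+d}}\sum_{j}\int_{\tau\geq0}\tau\,|\hat G_{j}(\tau,k,-\xi)|^{2}\,d\tau\,dk.
\]
By \eqref{e.DH}, if a point of $\WF(G_{j})'$ has $\tau\geq0$ in its first component, then its second component is in $\cN_{+}$, so that $\xi\notin\Gamma$. By (W1), $\hat G_{j}(\tau,k,-\xi)$ decays rapidly on the cone $\{\tau\geq0,\ \xi\in\Gamma\}$. This proves \eqref{e.decay}.

\emph{Step 3.} Let $\lambda_{\pm}\leq\lambda^{\chi}_{\pm}$ be a state. The Cauchy-Schwarz inequality gives
\[
|(u|\Lambda_{\pm}v)|^{2}\leq(u|\Lambda^{\chi}_{\pm}u)\,(v|\Lambda^{\chi}_{\pm}v),
\]
so $\Lambda_{\pm}$ are continuous. Take $u=u_{\xi}$ and $v=\theta'\e^{\ii x\cdot\xi'}$, with $\theta'$ any test function in a chart. The first factor decays rapidly for $\xi\in\Gamma$, and the second grows polynomially in $\xi'$. Therefore $\WF(\Lambda_{+})'$ has no point with first component $(x_{0},\xi_{0})$. As $\Lambda_{+}$ is hermitian, the same holds for the second component. The argument applies equally to $\Lambda_{-}$, so
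\[
\WF(\Lambda_{\pm})'\subset(\cN_{\pm}\cup o)\times(\cN_{\pm}\cup o).
\]
Wave front sets avoid $o\times o$, so $\WF(\Lambda_{+})'$ and $\WF(\Lambda_{-})'$ are disjoint. Since $\Lambda_{+}-\Lambda_{-}=\ii E$, both are contained in $\WF(E)'$. Now \eqref{e.DH} yields \eqref{e.msc}.
\end{proof}

\begin{remark}
If $P$ is real, complex conjugation of solutions exchanges $\lambda^{\chi}_{+}$ and $\lambda^{\chi}_{-}$. It is anti-unitary on $\cK$ and anti-commutes with $B$, so it also exchanges the two purified forms. Both states therefore define Hadamard states of the neutral field.
\end{remark}

\section{The model Klein-Gordon equation}\label{s.model}
From now on $\Sigma=\rr^{d}$, and we make the assumptions of \cite{GW}. The coefficients of $a(t)$ are smooth functions of $t$ with values in the space of functions bounded with all their derivatives, and $a_{2}(t,\rx,k)\geq\delta(t)|k|^{2}$ with $\delta(t)>0$. Through Subsect.~\ref{ss.kg} this covers the space-times and external potentials considered there.

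\subsection{Factorization}
\begin{lemma}\label{l.ric}
There is $b\in\cinf(\rr,\Psi^{1}_{\ph})$ with principal symbol $a_{2}^{1/2}$ such that
\[
R(b):=\ii\p_{t}b-b^{2}+a\in\cinf(\rr,\Psi^{-\infty}).
\]
It is unique modulo $\cinf(\rr,\Psi^{-\infty})$.
\end{lemma}
\begin{proof}
For any $b$ with this principal symbol, $R(b)$ has order $1$. If $e$ has order $-j\leq0$ and principal symbol $e_{-j}$, then
\[
R(b+e)-R(b)=-be-eb+\ii\p_{t}e-e^{2}
\]
has order $1-j$ and principal symbol $-2a_{2}^{1/2}e_{-j}$. So the terms of $R(b)$ of degree $1,0,-1,\dots$ can be removed one after the other, each in exactly one way. An asymptotic sum of the corrections gives $b$.
\end{proof}

By uniqueness, $b$ is the operator of \cite[Thm.~6.3]{GW}, which solves the same equation. We take it properly supported, by cutting off its kernel with a fixed function of $\rx-\rx'$. With $R=R(b)$, expanding the product and then taking adjoints gives
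\begin{equation}\label{e.fact}
(D_{t}+b)(D_{t}-b)=-P+R,\qquad(D_{t}-b^{*})(D_{t}+b^{*})=-P+R^{*}.
\end{equation}

\begin{lemma}\label{l.ell}
Let $\phi$ be a space-compact distributional solution of $P\phi=0$. If $\WF(\phi)\subset\cN_{+}$, then $(D_{t}-b)\phi$ is smooth. If $\WF(\phi)\subset\cN_{-}$, then $(D_{t}+b^{*})\phi$ is smooth.
\end{lemma}
\begin{proof}
Let $L=D_{t}+e(t)$, where $e\in\cinf(\rr,\Psi^{1}_{\ph})$ has principal symbol $e_{1}$. For $v\in\cE'(M)$ with $\WF(v)\subset\cN_{+}\cup\cN_{-}$ we have
\begin{equation}\label{e.ell}
\WF(Lv)\subset\WF(v)\subset\WF(Lv)\cup\{\tau+e_{1}=0\}.
\end{equation}
To see this we insert the usual frequency cutoff (cf.\ \cite[Thm.~18.1.35]{H3}). We have $|\tau|\leq C|k|$ on $\WF(v)$ for some $C>0$. Let $g(\tau,k)=\gamma(\tau/\langle k\rangle)$, where $\gamma\in\coinf(\rr)$ equals $1$ on $[-2C,2C]$. By (W1), $v-g(D)v$ lies in all Sobolev spaces on $\rr^{1+d}$, so $Lv-Lg(D)v$ is smooth. The operator $Lg(D)$ has symbol $(\tau+e(t,\rx,k))g(\tau,k)$. Since $|\tau|\lesssim\langle k\rangle$ on $\supp g$, this is a symbol of order $1$ on $\rr^{1+d}$, locally in $t$. So \eqref{e.ell} is ordinary microlocality and elliptic regularity for $Lg(D)$.

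Assume $\WF(\phi)\subset\cN_{+}$, and let $\theta\in\coinf(\rr)$ equal $1$ on an open interval $I$. Then $w=(D_{t}-b)\theta\phi$ has compact support, and $\WF(w)\subset\cN_{+}$ by \eqref{e.ell}. For $t\in I$, \eqref{e.fact} gives $(D_{t}+b)w=R\phi$, which is smooth. Since $\tau+a_{2}^{1/2}>0$ on $\cN_{+}$, \eqref{e.ell} shows that $w$ is smooth for $t\in I$, and $I$ is arbitrary. The other case follows in the same way from the second identity in \eqref{e.fact}.
\end{proof}

\subsection{Splitting of the Cauchy data}
Write $b_{0}=b(0)$. The following set is that of \cite[Def.~6.4]{GW}.

\begin{definition}
$\cM$ is the set of $r\in\Psi^{-1}_{\ph}$ which invert $b_{0}^{*}$ modulo $\Psi^{-\infty}$ and satisfy $C^{-1}\langle D_{\rx}\rangle^{-1}\leq r+r^{*}\leq C\langle D_{\rx}\rangle^{-1}$ for some $C>0$.
\end{definition}

It is not empty. Indeed, if $r_{0}$ is a parametrix of $b_{0}^{*}$, G\aa rding's inequality gives $r_{0}+r_{0}^{*}\geq\delta\langle D_{\rx}\rangle^{-1}-C\langle D_{\rx}\rangle^{-2}$ with $\delta>0$. Then $r_{0}+\psi(D_{\rx})\in\cM$ if $0\leq\psi\in\coinf(\rr^{d})$ is large on a large ball.

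Fix any $r\in\cM$. By (P1) and (P2), $(r+r^{*})^{-1/2}\in\Psi^{1/2}_{\ph}$. Set
\[
T=(r+r^{*})^{-1/2}\mat{1}{r}{1}{-r^{*}},\qquad\tilde q=\mat{1}{0}{0}{-1},\qquad\pi=\mat{1}{0}{0}{0}.
\]
Multiplying out the matrices, one finds
\begin{equation}\label{e.T}
T^{-1}=\mat{r^{*}}{r}{1}{-1}(r+r^{*})^{-1/2},\qquad T^{*}\tilde qT=q,\qquad TqT^{*}=\tilde q.
\end{equation}
Since $rb_{0}^{*}$ and $r^{*}b_{0}$ equal $1$ modulo $\Psi^{-\infty}$, the two rows of $T$ are, modulo $\Psi^{-\infty}$,
\begin{equation}\label{e.rows}
T_{+}=(r+r^{*})^{-1/2}r\,(b_{0}^{*},\,1),\qquad T_{-}=-(r+r^{*})^{-1/2}r^{*}\,(-b_{0},\,1).
\end{equation}

\begin{proposition}\label{p.split}
Let $u\in\cE'(M)$ and $f=\ii\rho Eu$. Then $\Lambda^{\chi}_{+}u=Uf_{+}$ with $f_{+}\in\cE'$, and $Tf_{+}-\pi Tf\in\cH$.
\end{proposition}
\begin{proof}
The multipliers $(D_{t})_{\pm}$ act only in time, so $\chi(D_{t})_{\pm}\chi Eu$ have compact support. By \eqref{e.Lambda}, $\phi_{\pm}=\Lambda^{\chi}_{\pm}u$ are space-compact solutions. Their Cauchy data $f_{\pm}\in\cE'$ satisfy $f_{+}-f_{-}=f$, and $\WF(\phi_{\pm})\subset\cN_{\pm}$ by Thm.~\ref{t.gen} and (W2). Lemma \ref{l.ell} at $t=0$ shows that $(-b_{0},1)f_{+}$ and $(b_{0}^{*},1)f_{-}$ are test functions. By \eqref{e.rows},
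\[
Tf_{+}-\pi Tf=(T_{+}f_{-},\,T_{-}f_{+})\in\cH.\qedhere
\]
\end{proof}

\section{Construction of Hadamard states}\label{s.main}

\subsection{Microlocal spectrum condition}
Let $c$ be a hermitian $2\times2$ matrix of operators, continuous from $\cH$ to $\cH$. By duality it also acts on $\cH'$. We set $\tilde c=(T^{-1})^{*}c\,T^{-1}$. The next theorem is \cite[Thm.~7.1]{GW}, without the a priori condition on $\WF(c)$ imposed there.

\begin{theorem}\label{t.msc}
Let $C=(\rho E)^{*}c\,\rho E$. The pair $\Lambda_{+}=C$, $\Lambda_{-}=C-\ii E$ satisfies \eqref{e.msc} iff $\tilde c-\pi$ has a smooth kernel.
\end{theorem}
\begin{proof}
We have $\Lambda_{+}-\Lambda^{\chi}_{+}=\Lambda_{-}-\Lambda^{\chi}_{-}$, and $\mathcal{C}_{+}\cap\mathcal{C}_{-}=\emptyset$. By Thm.~\ref{t.gen}, \eqref{e.msc} therefore holds iff $C-\Lambda^{\chi}_{+}$ has a smooth kernel. By (W3), this means that $(C-\Lambda^{\chi}_{+})u$ is smooth for all $u\in\cE'(M)$.

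Let $f$, $f_{+}$ be as in Prop.~\ref{p.split}. By \eqref{e.green}, $(C-\Lambda^{\chi}_{+})u=U(qcf-f_{+})$. This is smooth iff $qcf-f_{+}$ is smooth, hence by Lemma \ref{l.pdo}~(1) iff $T(qcf-f_{+})$ is smooth. By \eqref{e.T} and Prop.~\ref{p.split},
\[
T(qcf-f_{+})=\tilde q\,(\tilde c-\pi)Tf\quad\text{modulo }\cH.
\]
As $u$ runs over $\cE'(M)$, $f$ runs over $\cE'$. So \eqref{e.msc} holds iff $(\tilde c-\pi)T\cE'\subset\cinf$. Finally, $\tilde c-\pi$ preserves $\cH$, and $T$ is a bijection of both $\cH$ and $\cE'+\cH$. The last condition is thus equivalent to $(\tilde c-\pi)\cE'\subset\cinf$, and we conclude by (W3).
\end{proof}

Since $\cD$ is dense in $\cH$ and $T$ is a bijection of $\cH$, a matrix $\lambda\in\Psi^{\infty}$ is the two-point function of a state iff $\tilde\lambda\geq0$ and $\tilde\lambda\geq\tilde q$ on $\cH$. We recover the family of \cite[Thm.~7.5]{GW}.

\begin{corollary}
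Let $\alpha_{\pm}\in\Psi^{-\infty}$ and $\alpha_{0}\in\Psi^{0}$ with $\|\alpha_{0}\|\leq1$. Then
\[
\tilde\lambda=\pi+\mat{\alpha_{+}^{*}}{0}{0}{\alpha_{-}^{*}}\mat{1}{\alpha_{0}}{\alpha_{0}^{*}}{1}\mat{\alpha_{+}}{0}{0}{\alpha_{-}}
\]
defines a Hadamard state.
\end{corollary}
\begin{proof}
We have $\tilde\lambda-\pi\in\Psi^{-\infty}$ and $\tilde\lambda\geq\pi$, while $\pi\geq0$ and $\pi\geq\tilde q$.
\end{proof}

\subsection{Pure Hadamard states}
\begin{lemma}\label{l.pure}
A state with two-point function $\lambda\in\Psi^{\infty}$ is pure iff $\tilde\lambda\tilde q\tilde\lambda=\tilde\lambda$.
\end{lemma}
\begin{proof}
The form $\eta=2\lambda-q$ is continuous on $\cH$ and dominates $\pm q$ there, so $\cH$ is a dense subspace of $\cK$. The operator $\kappa=q\eta$ preserves $\cH$. We have $\eta(g,B\kappa f)=(g|q\kappa f)=\eta(g,f)$, that is, $B\kappa=1$ on $\cH$. If either $B^{2}=1$ or $\kappa^{2}=1$, it follows that $B=\kappa$ on $\cH$, and then the other identity holds too. Finally $\kappa^{2}=1$ means $\lambda q\lambda=\lambda$, which by \eqref{e.T} is the stated condition.
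\end{proof}

Together with Thm.~\ref{t.msc}, this characterizes the pure Hadamard states with $\lambda\in\Psi^{\infty}$ of any order. We now solve the equation.

\begin{theorem}\label{t.pure}
\begin{enumerate}
\item For every $\alpha\in\Psi^{-\infty}$, formula \eqref{e.form} defines a pure Hadamard state, with two-point function $\lambda=T^{*}\tilde\lambda T\in\Psi^{\infty}$.
\item Let $\lambda\in\Psi^{\infty}$ be the two-point function of a pure Hadamard state. Assume that its entries are poly-homogeneous or, more generally, that $\tilde\lambda-\pi\in\Psi^{-\infty}$. Then \eqref{e.form} holds for a unique $\alpha\in\Psi^{-\infty}$.
\item Formula \eqref{e.form} is also a bijection between $\Psi^{0}_{\sm}$ and the set of all pure Hadamard states with $\tilde\lambda\in\Psi^{0}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cI$ be the ideal $\Psi^{-\infty}$ of $\Psi^{0}$ in cases (1), (2), and the ideal $\Psi^{0}_{\sm}$ in case (3).

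Given $\alpha\in\cI$, set
\[
\tilde u=\mat{(1+\alpha\alpha^{*})^{1/2}}{\alpha}{\alpha^{*}}{(1+\alpha^{*}\alpha)^{1/2}}=\tilde u^{*},
\]
which is in $\Psi^{0}$ by (P3). From $(1+\alpha\alpha^{*})^{1/2}\alpha=\alpha(1+\alpha^{*}\alpha)^{1/2}$ we get $\tilde u\tilde q\tilde u=\tilde q$, and \eqref{e.form} reads $\tilde\lambda=\tilde u\pi\tilde u$. Hence
\[
\tilde\lambda\geq0,\qquad\tilde\lambda-\tilde q=\tilde u(\pi-\tilde q)\tilde u\geq0,\qquad\tilde\lambda\tilde q\tilde\lambda=\tilde\lambda,\qquad\tilde\lambda-\pi\in\cI.
\]
By Lemma \ref{l.pure} and Thm.~\ref{t.msc}, this is a pure Hadamard state.

Conversely, let $\lambda$ be a pure Hadamard state as in (2) or (3). By Thm.~\ref{t.msc}, and by Lemma \ref{l.pdo}~(3) in the poly-homogeneous case,
\[
\tilde\lambda=\mat{1+m_{+}}{m_{0}}{m_{0}^{*}}{m_{-}}\quad\text{with }m_{\pm},m_{0}\in\cI.
\]
The inequalities $\tilde\lambda\geq\tilde q$ and $\tilde\lambda\geq0$ give $m_{\pm}\geq0$. The equation $\tilde\lambda\tilde q\tilde\lambda=\tilde\lambda$ reads
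\[
m_{0}m_{0}^{*}=m_{+}(1+m_{+}),\qquad m_{0}^{*}m_{0}=m_{-}(1+m_{-}),\qquad m_{+}m_{0}=m_{0}m_{-}.
\]
The only candidate for $\alpha$ is $m_{0}(1+m_{-})^{-1/2}$, which is in $\cI$ by (P3). It satisfies $\alpha^{*}\alpha=m_{-}$ and
\[
\alpha\alpha^{*}=m_{0}(1+m_{-})^{-1}m_{0}^{*}=(1+m_{+})^{-1}m_{0}m_{0}^{*}=m_{+}.
\]
This is \eqref{e.form}.
\end{proof}

The choice $\alpha=0$ gives the canonical state $T^{*}\pi T$ of \cite{GW}. The proof shows that the other states are its images under the charge-preserving maps $T^{-1}\tilde uT$.

\subsection{A counterexample}\label{ss.counter}
The condition $\tilde\lambda-\pi\in\Psi^{-\infty}$ in Thm.~\ref{t.pure}~(2) is obviously necessary for the conclusion. In \cite[Thm.~7.10]{GW} it is not assumed, because a pseudo-differential operator with smooth kernel is taken to be in $\Psi^{-\infty}$. This is correct for poly-homogeneous operators and on compact manifolds, but not for all of $\Psi^{\infty}(\rr^{d})$.

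Take non-zero functions $\theta\in\coinf(\{|\rx|<1\})$ and $\psi\in\coinf(\rr^{d}\setminus\{0\})$, a unit vector $\mathrm{v}$, and let
\[
\alpha=\sum_{n\geq1}\theta(\rx-3n\mathrm{v})\,\psi(2^{-n}D_{\rx}).
\]
The terms have disjoint supports in $\rx$ and their symbols are uniformly of order $0$, so $\alpha\in\Psi^{0}$. The kernel of $\alpha$ is a locally finite sum of smooth functions, so $\alpha\in\Psi^{0}_{\sm}$. Its symbol does not tend to $0$ uniformly in $\rx$ as $|k|\to\infty$, so $\alpha\notin\Psi^{-\infty}$. By Thm.~\ref{t.pure}~(3), $\alpha$ defines a pure Hadamard state with pseudo-differential two-point function. Since $\tilde\lambda$ determines $\alpha$, this state is not given by \eqref{e.form} with a parameter in $\Psi^{-\infty}$.

\begin{thebibliography}{ALNV}
\bibitem[ALNV]{ALNV} B.~Ammann, R.~Lauter, V.~Nistor, A.~Vasy, \emph{Complex powers and non-compact manifolds}, Comm. Partial Differential Equations 29 (2004), 671--705.
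\bibitem[BGP]{BGP} C.~B\"ar, N.~Ginoux, F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.
\bibitem[B]{B} R.~Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. 44 (1977), 45--57.
\bibitem[BS]{BS} A.~Bernal, M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. 257 (2005), 43--50.
\bibitem[BF]{BF} M.~Brum, K.~Fredenhagen, \emph{``Vacuum-like'' Hadamard states for quantum fields on curved spacetimes}, Class. Quantum Grav. 31 (2014), 025024.
\bibitem[CS]{CS} A.~P.~Contini, A.~Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358.
\bibitem[DMP]{DMP} C.~Dappiaggi, V.~Moretti, N.~Pinamonti, \emph{Hadamard States from Light-like Hypersurfaces}, Springer, 2017.
\bibitem[DH]{DH} J.~J.~Duistermaat, L.~H\"ormander, \emph{Fourier integral operators II}, Acta Math. 128 (1972), 183--269.
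\bibitem[F]{F} C.~J.~Fewster, \emph{A general worldline quantum inequality}, Class. Quantum Grav. 17 (2000), 1897--1911.
\bibitem[FS]{FS} C.~J.~Fewster, A.~Strohmaier, \emph{On the construction of Hadamard states from Feynman propagators}, arXiv:2510.11492.
\bibitem[FNW]{FNW} S.~A.~Fulling, F.~J.~Narcowich, R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime II}, Ann. Physics 136 (1981), 243--272.
\bibitem[G]{G} C.~G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, EMS, 2019; arXiv:1901.10175.
\bibitem[GOW]{GOW} C.~G\'erard, O.~Oulghazi, M.~Wrochna, \emph{Hadamard states for the Klein-Gordon equation on Lorentzian manifolds of bounded geometry}, Comm. Math. Phys. 352 (2017), 519--583.
\bibitem[GW]{GW} C.~G\'erard, M.~Wrochna, \emph{Construction of Hadamard states by pseudo-differential calculus}, Comm. Math. Phys. 325 (2014), 713--755. Statements are quoted from arXiv:1209.2604.
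\bibitem[GW2]{GW2} C.~G\'erard, M.~Wrochna, \emph{Construction of Hadamard states by characteristic Cauchy problem}, Anal. PDE 9 (2016), 111--149.
\bibitem[H1]{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem[H3]{H3} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem[IS]{IS} O.~Islam, A.~Strohmaier, \emph{On microlocalisation and the construction of Feynman propagators for normally hyperbolic operators}, arXiv:2012.09767.
\bibitem[J]{J} W.~Junker, \emph{Hadamard states, adiabatic vacua and the construction of physical states for scalar quantum fields on curved spacetime}, Rev. Math. Phys. 8 (1996), 1091--1159; erratum, ibid. 14 (2002), 511--517.
\bibitem[KW]{KW} B.~S.~Kay, R.~M.~Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys. Rep. 207 (1991), 49--136.
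\bibitem[O]{O} H.~Olbermann, \emph{States of low energy on Robertson-Walker spacetimes}, Class. Quantum Grav. 24 (2007), 5011--5030.
\bibitem[R]{R} M.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. 179 (1996), 529--553.
\bibitem[SV]{SV} H.~Sahlmann, R.~Verch, \emph{Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime}, Rev. Math. Phys. 13 (2001), 1203--1246.
\bibitem[S]{S} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967), 288--307.
\bibitem[SVW]{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems}, J. Math. Phys. 43 (2002), 5514--5530.
\bibitem[V]{V} R.~Verch, \emph{Continuity of symplectically adjoint maps and the algebraic structure of Hadamard vacuum representations for quantum fields on curved spacetime}, Rev. Math. Phys. 9 (1997), 635--674.
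\end{thebibliography}

\end{document}
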